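\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\bf\Large Analytic Peano curves at the critical H\"older exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 16pt

{\small
\noindent{\bf Abstract.} We show that a function which is analytic in the unit disc and H\"older continuous of order $1/2$ can map the unit circle onto a set with interior points. This settles the critical case of a problem of Salem and Zygmund (1945), in which Belov had reached all smaller exponents. We also show that Weierstrass series never have this property: for every integer $b\geq 2$, the boundary curve of $\sum b^{-n/2}z^{b^n}$ has zero area, and a similar statement holds in every dimension. The proofs use a decomposition into frequency bands like the one that Talagrand, and Dalang, Mueller and Xiao, used for Gaussian random fields in critical dimensions.
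}

\section{Introduction}

A continuous curve in the plane is a {\em Peano curve} if its range has an interior point. If the curve is H\"older continuous of order $\gamma$, then cutting the parameter interval into $n$ equal pieces shows that the area of its range is at most $Cn^{1-2\gamma}$. Therefore, a Peano curve must have $\gamma\leq 1/2$. The classical curves of Peano and Hilbert have $\gamma=1/2$.

Much less freedom is available when the curve is required to be the boundary function of an analytic function in the unit disc $\ID$, since one coordinate then determines the other. Salem and Zygmund \cite{SZ} discovered that certain lacunary power series map $\partial\ID$ onto a Peano curve. Other examples were given in \cite{PTY,KWW}, and \cite{Y} is a recent account. Salem and Zygmund also asked how smooth such a function can be, that is, for the supremum of the possible H\"older exponents. Belov \cite{Be} proved that this supremum is $1/2$. In fact, the Weierstrass series
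\begin{equation}\label{weier}
   \sum_{n\geq 0} b^{-\gamma n} z^{b^n}
\end{equation}
gives a Peano curve when $\gamma<1/2$ and the integer $b$ is large enough, depending on $\gamma$ (see \cite{Be,Bar}). To our knowledge, the case $\gamma=1/2$ has remained open, both for general power series and for \eqref{weier}. The difficulty is that when $\gamma<1/2$, a construction can waste a fixed proportion of the curve at every scale, whereas when $\gamma=1/2$ it cannot.

The same critical relation between regularity and dimension occurs for random fields, where the basic example is the zero area of the planar Brownian path. Talagrand \cite{T95,T98} developed a method for fractional Brownian motion in critical dimensions. Dalang, Mueller and Xiao \cite{DMX} extended it to a large class of Gaussian random fields, and \cite{HLX} contains more recent results. In \cite{DMX}, the field is split into independent frequency bands. At any given scale, the low bands are Lipschitz continuous and the high bands are small. Independence then produces, around most points, a good scale at which the range is unusually small. One covers the range using these good scales, and handles the remaining points with a uniform bound.

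In this paper, we use a similar splitting into bands to treat the critical case of the problem of Salem and Zygmund. Our first result is that the exponent $1/2$ is attained (Theorem \ref{thm1}). The function is a sum of Gaussian frequency bands, arranged so that no good scale ever appears. For this, we let the variance of each band depend on the current position of the curve, so that it cancels the irregularities left by the previous bands. We then use the Lov\'asz local lemma \cite{EL} to select a realization of the band which creates no significant new irregularity anywhere. Irregularities are measured by the logarithmic potential of the occupation measure. Bishop \cite{Bi} and Sundberg \cite{Su} used this potential earlier to construct bounded analytic functions with a rotation invariant boundary distribution, without H\"older estimates. The construction occupies Sections \ref{sec3}--\ref{sec5}.

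Our second result goes in the other direction. In Section \ref{sec6}, we prove a deterministic counterpart of the polarity theorem of \cite{DMX}, in which independence of the bands is replaced by periodicity of the high bands (Theorem \ref{thm2}). We consider a curve whose range has maximal volume, for which a single good interval gives a contradiction. The steps which show that such a curve tiles its range, and that this leads to interior points, are adapted from the theory of self-similar sets and tiles \cite{Sch,LW,Ke}. In Section \ref{sec7}, we deduce that \eqref{weier} is never a Peano curve when $\gamma=1/2$.

\section{Main assumptions and results}\label{sec2}

Let $\IT=\IR/\IZ$, $e(t)=e^{2\pi it}$ and $X=\IC/(\IZ+i\IZ)$. Lebesgue measure is denoted by $\lambda$ in every dimension, and $B(z,r)$ is an open ball. For a continuous function $F:\IT\to\IC$, let $\mu_F$ be the image of Lebesgue measure under the map $t\mapsto F(t)$ modulo $\IZ+i\IZ$. This is a probability measure on $X$. Functions and measures on $X$ will be identified with periodic ones on $\IC$.

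\begin{theorem}\label{thm1}
There is a function $f:\overline\ID\to\IC$, analytic in $\ID$, and a constant $C$ such that
$$
   |f(z)-f(w)|\leq C|z-w|^{1/2},\qquad z,w\in\overline\ID,
$$
and such that $F(t)=f(e(t))$ satisfies $\mu_F=\lambda$. In particular, $f(\partial\ID)$ has an interior point.
\end{theorem}

This determines all the moduli of continuity that are possible.

\begin{corollary}\label{cor1}
Let $\omega:\,]0,2]\to\,]0,\infty[$ be nondecreasing. There is a function $f$ on $\overline\ID$, analytic in $\ID$ and continuous with modulus of continuity $O(\omega)$, such that $f(\partial\ID)$ has an interior point, if and only if $\liminf_{\delta\downarrow0}\delta^{-1/2}\omega(\delta)>0$.
\end{corollary}

Theorem \ref{thm1} is proved by adding one band at a time. In order to state the induction hypothesis, fix a large integer $b$, and for $u\in L^1(X)$ and $r>0$, set
$$
   \|u\|_r=\sup_{z\in\IC}\ r^{-2}\int_{B(z,r)}|u|\,d\lambda .
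$$
Below, $r$ and $K$ are the amplitude and the frequency of the next band. The {\em spectrum} of a trigonometric polynomial $\sum a_ne(nt)$ is the set of $n$ with $a_n\neq0$.

\begin{assumption}\label{as1} (With parameters $r$ and $K$.)

(a) $F$ is a trigonometric polynomial with spectrum in $[0,2K/b]$, and $\|F'\|_\infty\leq b^{-1/3}rK$.

(b) There is a real function $u\in L^1(X)$ such that $\mu_F-\lambda=\Delta u$ and $\|u\|_r\leq b^{-4}r^2$.
\end{assumption}

\begin{prop}\label{prop1}
There are an integer $b\geq100$ and a constant $L\geq 1$ with the following property. Let $0<r\leq b^{-33}$, and let $K$ be a multiple of $b^{32}$ with $Kr^2\geq L$. If $F$ satisfies Assumption \ref{as1} with parameters $r$ and $K$, then there is a trigonometric polynomial $g$, with spectrum in $[K/2,3K/2]$ and $\|g\|_\infty\leq 8r\log b$, such that $F+g$ satisfies Assumption \ref{as1} with parameters $b^{-1/2}r$ and $bK$.
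\end{prop}

Notice that the product $Kr^2$ is the same before and after this step, which is what the exponent $1/2$ requires. Proposition \ref{prop1} is proved in Section \ref{sec4}, and Theorem \ref{thm1} in Section \ref{sec5}.

For the second result, we consider curves in $\IR^d$, $d\geq2$, for which the critical exponent is $1/d$.

\begin{assumption}\label{as2}
The function $v:\IR\to\IR^d$ and the constant $c_0$ are such that:

(a) $|v(t)-v(s)|\leq c_0|t-s|^{1/d}$ whenever $|t-s|\leq1$;

(b) for every $r\in\,]0,1]$, there is $p\in[r/2,r]$ such that $t\mapsto v(t+p)-v(t)$ is Lipschitz continuous with constant $c_0r^{1/d-1}$.
\end{assumption}

\begin{remark}\label{rem1}{\rm
Suppose that for every $r\in\,]0,1]$, $v$ is the sum of a low band with Lipschitz constant $Cr^{1/d-1}$ and of a high band which is bounded by $Cr^{1/d}$ and has a period in $[r/2,r]$. Then Assumption \ref{as2} holds with $c_0=3C$. The two bounds are pathwise versions of those in \cite[Assumption 2.1]{DMX}.
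}\end{remark}

\begin{theorem}\label{thm2}
Under Assumption \ref{as2}, $\lambda(v(\IR))=0$.
\end{theorem}

This theorem is proved in Section \ref{sec6}, which is independent of Sections \ref{sec3}--\ref{sec5}.

\section{Preliminaries}\label{sec3}

In this section and the next, $C$ and the constants implied by $O(\cdot)$ are absolute, while $C_b$ depends only on $b$. We assume that $b$ is larger than a suitable absolute constant, and we set $\Lambda=\log b$. We use the following classical results, in which $n\geq1$ (see \cite{DL,Ka} for the first three and \cite[Chapter 5]{AS} for the last).

\begin{itemize}
\item {\em Bernstein's inequality.} A trigonometric polynomial $T$ of degree at most $n$ satisfies $\|T'\|_\infty\leq2\pi n\|T\|_\infty$.
\item {\em Bohr's inequality.} If $T$ has spectrum in $[n,\infty[$, then its primitive $T_1$ with mean zero satisfies $\|T_1\|_\infty\leq Cn^{-1}\|T\|_\infty$.
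\item {\em Jackson's theorem.} If $\varphi^{(k-1)}$ is Lipschitz continuous on $\IT$, then there is $T$ of degree at most $n$, real if $\varphi$ is real, with $\|\varphi-T\|_\infty\leq C_kn^{-k}\|\varphi^{(k)}\|_\infty$.
\item {\em The local lemma.} Consider finitely many events of probability at most $p$, each of which is independent of the family formed by all but at most $D$ of the others. If $3p(D+1)\leq1$, then with positive probability none of them occurs.
\end{itemize}

Let $r\leq b^{-33}$, let $F$ and $u$ be as in Assumption \ref{as1}, and write $\mu=\mu_F$. For a function $\varphi$ on $\IC$, the expression $\varphi(z-F(t))$ is understood to be summed over all lattice translates, so that $\int_\IT\varphi(z-F(t))\,dt=\varphi*\mu(z)$. Set
$$
   \pi_r(x)=r^{-2}(1+|x|/r)^{-3}.
$$

\begin{lemma}\label{lem1}
Let $y\geq r$ and $z\in\IC$.

(a) $\mu(B(z,y))\leq Cy^2$ and $\int_\IC(y+|z-x|)^{-3}\mu(dx)\leq C/y$.

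(b) $\|\pi_r*\mu\|_\infty\leq C$ and $\|\pi_r*|u|\,\|_\infty\leq C\|u\|_r$.

(c) $\|\varphi*\mu\|_r\leq C\|\varphi\|_{L^1}$ for $\varphi\in L^1(\IC)$.

(d) If the functions $\varphi_t$, $t\in\IT$, are supported in $B(0,y)$, then
$$
   \Big\|\int_\IT\varphi_t(\cdot-F(t))\,dt\Big\|_r\leq C(y/r)^2\sup_t\|\varphi_t\|_{L^1}.
$$
\end{lemma}

\proof Choose a smooth $\varphi$ with $1_{B(z,r)}\leq\varphi\leq1_{B(z,2r)}$ and $|\Delta\varphi|\leq Cr^{-2}$. Then
$$
   \mu(B(z,r))\leq\int\varphi\,d\lambda+\int u\,\Delta\varphi\,d\lambda\leq Cr^2.
$$
Parts (a) and (b) follow by summing over a grid of mesh $r$. Part (c) follows from (a) and Fubini's theorem. So does (d), because only those $t$ with $F(t)\in B(z,y+r)$ contribute to the integral over $B(z,r)$.
\hfill$\Box$
\vskip 12pt

Let $\cN(x)=(2\pi)^{-1}\log|x|$, so that $\Delta\cN=\delta_0$. For a complex random variable $Y$ with a rotation invariant law and finite variance, set
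$$
   V[Y](x)=\frac1{2\pi}E\Big(\log^+\frac{|Y|}{|x|}\Big).
$$
By conditioning on $|Y|$, we see that
\begin{equation}\label{eV}
   \Delta V[Y]={\rm Law}(Y)-\delta_0,\qquad \int_\IC V[Y]\,d\lambda=\tfrac14E(|Y|^2).
\end{equation}
Let $p_s(x)=(4\pi s)^{-1}e^{-|x|^2/(4s)}$ and $V_s=\int_0^sp_\tau\,d\tau$. If $\gamma$ is a standard complex normal variable ($E(|\gamma|^2)=1$), then $2\sqrt s\,\gamma$ has density $p_s$. Therefore $V[2\sqrt s\,\gamma]=V_s$, since both functions are integrable and have Laplacian $p_s-\delta_0$.

The next lemma states that adding a high band has an essentially local effect on the potential. Set $\rho=b^8r$. Fix a smooth radial probability density $\kappa_0$ supported in $B(0,1)$, and let
$$
   \kappa(x)=\rho^{-2}\kappa_0(x/\rho),\qquad\Gamma=\cN-\cN*\kappa,
$$
$$
   \Psi(x,y)=\Gamma(x-y)-\Gamma(x)+\tfrac14\kappa(x)|y|^2.
$$
By the mean value property, $\Gamma$ is supported in $B(0,\rho)$, and it is a fixed function of $x/\rho$. Hence $\|\Gamma\|_{L^2}+\|\nabla\Gamma\|_{L^1}\leq C\rho$. It follows that for $|y|,|y'|\leq8\Lambda r$, the function $\Psi(\cdot,y)$ is supported in $B(0,2\rho)$, and
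\begin{equation}\label{ePsi}
   \|\Psi(\cdot,y)\|_{L^2}\leq C\rho,\qquad\|\Psi(\cdot,y)-\Psi(\cdot,y')\|_{L^1}\leq C\rho|y-y'|.
\end{equation}

\begin{lemma}\label{lem2}
Let $g$ be a trigonometric polynomial with spectrum in $[K/2,\infty[$ and $\|g\|_\infty\leq8\Lambda r$. There is $w\in L^1(X)$ such that $\Delta w=\mu_{F+g}-\mu$ and, for a.a.~$z$,
$$
   w(z)=\int_\IT\Psi(z-F(t),g(t))\,dt+O(b^{-7}r^2).
$$
\end{lemma}

\proof Let $G$ be a Green function of $X$, that is, $\Delta G=\delta_0-1$, and set
$$
   w(z)=\int_\IT[G(z-F-g)-G(z-F)]\,dt+\frac14\int_\IT|g|^2\,dt.
$$
Then $\Delta w=\mu_{F+g}-\mu$. The function $H=G-\Gamma$ is smooth on $X$, and $\Delta H=\kappa-1$. On the square $[-\frac12,\frac12]^2$, it is the sum of $\cN*\kappa$ and of the fixed smooth function $G-\cN$, so $|\nabla^3H(x)|\leq C(\rho+|x|)^{-3}$ there. By Lemma \ref{lem1}(a),
\begin{equation}\label{eH}
   \int_\IT\ \sup_{|y|\leq\rho/2}|\nabla^3H(z-F(t)-y)|\,dt\leq C/\rho .
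\end{equation}
With $\partial$ and $\bar\partial$ the usual complex derivatives, the second order Taylor polynomial of $H(x-g)-H(x)$ is
$$
   -2\,{\rm Re}(\partial H(x)\,g)+{\rm Re}(\partial^2H(x)\,g^2)+\tfrac14(\kappa(x)-1)|g|^2.
$$
We take $x=z-F(t)$ and integrate over $t$. By \eqref{eH}, the remainder contributes $O(\Lambda^3r^3/\rho)$. The last term is accounted for in the definitions of $\Psi$ and $w$. It remains to bound the first two terms.

Let $\Phi$ be smooth on $X$, let $T$ have spectrum in $[K/4,\infty[$, and let $T_1$ be its primitive with mean zero. Then
$$
   \int_\IT\Phi(z-F)\,T\,dt=\int_\IT\big[\partial\Phi(z-F)\,F'T_1+\bar\partial\Phi(z-F)\,\overline{F'}\,T_1\big]\,dt.
$$
By Bohr's inequality and Assumption \ref{as1}(a), $F'T_1$ and $\overline{F'}T_1$ are bounded by $Cr\|T\|_\infty$. If $T$ has spectrum in $[K/2,\infty[$, then these two polynomials have spectrum in $[K/4,\infty[$, so the identity can be applied a second time. We apply it twice to the term $\partial H\,g$, and once to the term $\partial^2H\,g^2$. Only third derivatives of $H$ remain, so by \eqref{eH}, both integrals are $O(\Lambda^2r^3/\rho)$. Since $\Lambda^3r^3/\rho=\Lambda^3b^{-8}r^2\leq b^{-7}r^2$, the lemma is proved.
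\hfill$\Box$

\section{Proof of Proposition \ref{prop1}}\label{sec4}

We first choose the amplitude of the new band, so that on average, the band cancels the potential $u$.

\begin{lemma}\label{lem3}
There is a real trigonometric polynomial $A$ of degree at most $K/4$, with $1/2\leq A\leq2$, such that for a.a.~$z$,
\begin{equation}\label{emean}
   u(z)+\int_\IT V_{r^2A(t)^2}(z-F(t))\,dt=r^2+O(b^{-7}r^2).
\end{equation}
\end{lemma}

\proof Fix a real smooth function $\eta$, supported in $B(0,1)$, with integral $1$ and whose moments of orders $1$ to $17$ vanish. Set
$$
   s=r^2,\qquad\ell=b^{-1/6}r,\qquad\eta_\ell(x)=\ell^{-2}\eta(x/\ell),\qquad\beta=-s^{-1}\eta_\ell*u.
$$
By Assumption \ref{as1}(b), for $0\leq k\leq42$,
\begin{equation}\label{ebeta}
   \|\nabla^k\beta\|_\infty\leq C\ell^{-2-k}\|u\|_r\leq Cb^{-11/3}\ell^{-k}.
\end{equation}
By Assumption \ref{as1}(a) and Bernstein's inequality, $\|F^{(j)}\|_\infty\leq\ell\,(b^{-1/6}K)^j$ for $j\geq1$. By the chain rule, the derivative of order $42$ of $(1+\beta\circ F)^{1/2}$ is $O(b^{-7}K^{42})$. Therefore, Jackson's theorem gives a real $A$ of degree at most $K/4$ such that $A-(1+\beta\circ F)^{1/2}=O(b^{-7})$. In particular,
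$$
   A^2=1+\beta\circ F+O(b^{-7}),\qquad(A^2-1)^2=O(b^{-22/3}),
$$
and $1/2\leq A\leq2$. Since $|\partial_\tau p_\tau|\leq Cs^{-1}\pi_r$ for $\tau\in[s/4,4s]$, we obtain
$$
   V_{sA(t)^2}=V_s+s\,\beta(F(t))\,p_s+O(b^{-7}s\,\pi_r).
$$
By Lemma \ref{lem1}(b), the left-hand side of \eqref{emean} is thus
$$
   u+V_s*\mu+s\,p_s*(\beta\mu)+O(b^{-7}s).
$$
We now substitute $\mu=\lambda+\Delta u$. Since $V_s*\mu=s+p_s*u-u$, this becomes
\begin{equation}\label{emean2}
   s+(p_s-p_s*\eta_\ell)*u+s\,p_s*(\beta\,\Delta u)+O(b^{-7}s).
\end{equation}
By Taylor's formula and the choice of $\eta$,
$$
   |p_s-p_s*\eta_\ell|\leq C(\ell/r)^{18}\pi_r=Cb^{-3}\pi_r,
$$
so the second term in \eqref{emean2} is $O(b^{-3}\|u\|_r)=O(b^{-7}s)$. The third term is
$$
   s\int_\IC u(x)\,\Delta_x[p_s(z-x)\beta(x)]\,\lambda(dx).
$$
By \eqref{ebeta}, the Laplacian is bounded by $Cb^{-11/3}\ell^{-2}\pi_r(z-x)$, so this term is $O(b^{-10/3}\|u\|_r)=O(b^{-7}s)$. This proves the lemma.
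\hfill$\Box$
\vskip 12pt

We now define a random band. Let $N=b^{-32}K$ and $I_j=[j/N,(j+1)/N]$, $j\in\IZ/N\IZ$. Let $(\gamma_j)$ be independent standard complex normal variables, and set $c_j=\gamma_j1_{\{|\gamma_j|\leq\Lambda\}}$. For $t\in I_j$, let
$$
   Z(t)=c_j\cos\big(\tfrac\pi2(Nt-j)\big)+c_{j+1}\sin\big(\tfrac\pi2(Nt-j)\big),
$$
$$
   h(t)=2rA(t)Z(t)e(Kt).
$$
Then $Z$ is Lipschitz continuous on $\IT$ with constant $C\Lambda N$, and $|Z|\leq\sqrt2\,\Lambda$. Further, $|h|\leq8\Lambda r$, and the law of $h(t)$ is rotation invariant.

\begin{lemma}\label{lem4}
We have
$$
   \Big\|\int_\IT\Big[E\big(\Psi(\cdot-F(t),h(t))\big)-V_{r^2A(t)^2}(\cdot-F(t))\Big]dt\Big\|_r\leq Cb^{-7}r^2.
$$
\end{lemma}

\proof Fix $t\in I_j$ and write $V=V[h(t)]$. This function vanishes outside $B(0,8\Lambda r)$. By \eqref{eV},
$$
   E(\Gamma(\cdot-h(t)))-\Gamma=\Gamma*\Delta V=V-\kappa*V,
$$
and therefore
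$$
   E(\Psi(x,h(t)))-V(x)=\int_\IC V(y)\,[\kappa(x)-\kappa(x-y)]\,\lambda(dy).
$$
The right-hand side is bounded by $C(\Lambda r/\rho)^31_{B(0,2\rho)}(x)$. By Lemma \ref{lem1}(a), it contributes $O(\Lambda^3r^3/\rho)=O(b^{-7}r^2)$.

Define $h^*(t)$ in the same way as $h(t)$, with the $\gamma_j$ in place of the $c_j$. Then $V[h^*(t)]=V_{r^2A(t)^2}$. The variables $h(t)$ and $h^*(t)$ are both bounded by $r\xi$, where $\xi=4(|\gamma_j|+|\gamma_{j+1}|)$. They are equal outside of the event $\Omega'=\{\max(|\gamma_j|,|\gamma_{j+1}|)>\Lambda\}$, which has probability at most $2e^{-\Lambda^2}$. Hence
$$
   \big|V(x)-V_{r^2A(t)^2}(x)\big|\leq\varphi(x):=E\Big(1_{\Omega'}\log^+\frac{r\xi}{|x|}\Big).
$$
The function $\varphi$ does not depend on $t$. By the Cauchy-Schwarz inequality,
$$
   \|\varphi\|_{L^1}\leq Cr^2E(\xi^21_{\Omega'})\leq Cr^2e^{-\Lambda^2/2}\leq Cb^{-7}r^2.
$$
We conclude using Lemma \ref{lem1}(c).
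\hfill$\Box$
\vskip 12pt

The next step is to find a realization of $h$ which is close to its average effect at all locations simultaneously. This is the only place where $Kr^2$ needs to be large. Set
$$
   U_j(z)=\int_{I_j}\Big[\Psi(z-F(t),h(t))-E\big(\Psi(z-F(t),h(t))\big)\Big]dt.
$$

\begin{lemma}\label{lem5}
There is $L\geq1$, depending only on $b$, such that if $Kr^2\geq L$, then with positive probability, $\|\sum_jU_j\|_r\leq b^{-7}r^2$.
\end{lemma}

\proof Partition $X$ into congruent squares with side length in $[r,2r]$. For each square $Q$, let
$$
   J_Q=\{j:F(j/N)\in Q\},\qquad S_Q=\sum_{j\in J_Q}U_j.
$$
By Assumption \ref{as1}(a), $F(I_j)$ has diameter at most $b^{32}r$. This has three consequences.
\begin{itemize}
\item[(i)] $S_Q$ is supported within distance $C_br$ of $Q$.
\item[(ii)] For $j\in J_Q$, $F(I_j)$ lies within distance $C_br$ of $Q$. Therefore, by Lemma \ref{lem1}(a), $J_Q$ has at most $C_bNr^2$ elements.
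\item[(iii)] Since $U_j$ depends only on $c_j$ and $c_{j+1}$, the functions $S_Q$ and $S_{Q'}$ depend on disjoint sets of the $c_j$, unless $Q'$ is within distance $C_br$ of $Q$.
\end{itemize}
The $U_j$ are centered, and $U_j$ and $U_k$ are independent unless $j-k\in\{-1,0,1\}$. By \eqref{ePsi}, $\|U_j\|_{L^2(X)}\leq C_br/N$. Using (i) and then (ii), we get
$$
   E\big(\|S_Q\|_{L^1(X)}^2\big)\leq C_br^2E\big(\|S_Q\|_{L^2(X)}^2\big)\leq C_b\,r^2\cdot Nr^2\cdot\frac{r^2}{N^2}=\frac{C_br^6}{N}.
$$
Therefore, for $\theta>0$,
$$
   P\big\{\|S_Q\|_{L^1(X)}>\theta r^4\big\}\leq\frac{C_b}{\theta^2Kr^2}.
$$
By (iii), each of these events is independent of the family formed by all but $C_b$ of the others. If $Kr^2$ is large enough, depending only on $b$ and $\theta$, the local lemma shows that with positive probability, none of them occurs. By (i), a ball of radius $r$ meets the support of at most $C_b$ of the $S_Q$, so in this case, $\|\sum_jU_j\|_r\leq C_b\theta r^2$. It suffices to take $\theta=b^{-7}/C_b$.
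\hfill$\Box$
\vskip 12pt

\noindent{\em Proof of Proposition \ref{prop1}.} Fix a realization of $(c_j)$ for which the bound in Lemma \ref{lem5} holds. By Jackson's theorem, there is a trigonometric polynomial $\tilde Z$ of degree at most $K/4$ with
$$
   \|\tilde Z-Z\|_\infty\leq C\Lambda N/K=C\Lambda b^{-32}.
$$
Set $g(t)=2rA(t)\tilde Z(t)e(Kt)$. Then $g$ has spectrum in $[K/2,3K/2]$, $\|g\|_\infty\leq8\Lambda r$, and $\|g-h\|_\infty\leq C\Lambda b^{-32}r$. By \eqref{ePsi} and Lemma \ref{lem1}(d),
\begin{align*}
   &\Big\|\int_\IT\big[\Psi(\cdot-F(t),g(t))-\Psi(\cdot-F(t),h(t))\big]dt\Big\|_r\\
   &\qquad\leq Cb^{16}\rho\,\Lambda b^{-32}r=C\Lambda b^{-8}r^2\leq Cb^{-7}r^2.
\end{align*}
Let $w$ be given by Lemma \ref{lem2}, and set $\tilde u=u+w-r^2$, so that $\Delta\tilde u=\mu_{F+g}-\lambda$. We apply in turn Lemma \ref{lem2}, the last inequality, and Lemmas \ref{lem5}, \ref{lem4} and \ref{lem3}. This gives $\|\tilde u\|_r\leq Cb^{-7}r^2$. With $\tilde r=b^{-1/2}r$, it follows that
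$$
   \|\tilde u\|_{\tilde r}\leq b\,\|\tilde u\|_r\leq Cb^{-5}\tilde r^2\leq b^{-4}\tilde r^2,
$$
provided $b$ is large enough, since $C$ is absolute. This is Assumption \ref{as1}(b) for $F+g$. Finally, $F+g$ has spectrum in $[0,2K]$, and by Bernstein's inequality,
$$
   \|(F+g)'\|_\infty\leq(1+24\pi\Lambda)\,rK\leq b^{1/6}rK=b^{-1/3}\,\tilde r\cdot bK
$$
for large $b$. This is Assumption \ref{as1}(a). We fix such an integer $b$, and then we take $L$ from Lemma \ref{lem5}.
\hfill$\Box$

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Let $b$ and $L$ be as in Proposition \ref{prop1}, and let $r_0=b^{-33}$. We start from a large circle $F_0(t)=Re(t)$, where $R>0$. The Fourier coefficient of $\mu_{F_0}$ at $\xi\in\IZ^2\setminus\{0\}$ is the value $J_0(2\pi R|\xi|)$ of the Bessel function, which is bounded by $1$ and tends to $0$ as $R\to\infty$. The solution $u_0$ of $\Delta u_0=\mu_{F_0}-\lambda$ with mean zero therefore satisfies
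$$
   \|u_0\|_{L^2(X)}^2=\sum_{\xi\neq0}\frac{J_0(2\pi R|\xi|)^2}{(2\pi|\xi|)^4}\longrightarrow0\qquad\mbox{as }R\to\infty.
$$
Fix $R$ so that $\|u_0\|_{r_0}\leq b^{-4}r_0^2$. Then choose a multiple $K_0$ of $b^{32}$, so large that $K_0r_0^2\geq L$ and Assumption \ref{as1}(a) holds for $F_0$ with parameters $r_0$ and $K_0$.

Set $r_n=b^{-n/2}r_0$ and $K_n=b^nK_0$. By induction, Proposition \ref{prop1} gives $F_{n+1}=F_n+g_n$ such that $F_n$ satisfies Assumption \ref{as1} with parameters $r_n$ and $K_n$. We can write $g_n(t)=P_n(e(t))$, where $P_n$ is a polynomial in $z$ of degree at most $2K_n$. By Bernstein's inequality and the maximum principle, there is a constant $C'$ such that on $\overline\ID$,
$$
   |P_n|\leq C'b^{-n/2},\qquad|P_n'|\leq C'b^{n/2}.
$$
Hence $f(z)=Rz+\sum_{n\geq0}P_n(z)$ is analytic in $\ID$, and for $z,w\in\overline\ID$,
\begin{align*}
   |f(z)-f(w)|&\leq R|z-w|+C'\sum_{n\geq0}\min\big(b^{n/2}|z-w|,\,2b^{-n/2}\big)\\
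   &\leq C''|z-w|^{1/2}.
\end{align*}

Since $F_n\to F$ uniformly, $\mu_{F_n}\to\mu_F$ weakly. On the other hand, $\mu_{F_n}-\lambda=\Delta u_n$, where $\|u_n\|_{L^1(X)}\leq C\|u_n\|_{r_n}\to0$. Therefore $\mu_F=\lambda$. The projection of $f(\partial\ID)$ on $X$ is then compact and has full measure, so it is all of $X$. This means that the lattice translates of $f(\partial\ID)$ cover $\IC$, and by Baire's theorem, $f(\partial\ID)$ has an interior point.
\hfill$\Box$
\vskip 12pt

\noindent{\em Proof of Corollary \ref{cor1}.} If the lower limit is positive, then $\omega(\delta)\geq c\,\delta^{1/2}$ on $]0,2]$ for some $c>0$, and Theorem \ref{thm1} applies. If it is zero, cover $\partial\ID$ by $O(1/\delta)$ arcs of length $\delta$, to see that $\lambda(f(\partial\ID))$ is at most a constant times $\omega(\delta)^2/\delta$, for every $\delta$. This area is therefore zero.
\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec6}

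Fix $c_0$, and let $\cC$ be the set of functions $v$ that satisfy Assumption \ref{as2} and $v(0)=0$. By the Arzel\`a-Ascoli theorem, $\cC$ is compact for locally uniform convergence. For $v\in\cC$ and an interval $I=[a,a+\ell]$ with $0<\ell\leq1$, set
$$
   v_I(s)=\ell^{-1/d}(v(a+\ell s)-v(a)).
$$
Then $v_I\in\cC$. Write $R(v)=v([0,1])$, and let $S^\delta$ be the closed $\delta$-neighborhood of a compact set $S$. For each $\delta\geq0$, the map $v\mapsto\lambda(R(v)^\delta)$ is upper semicontinuous on $\cC$. We can therefore define
$$
   M=\max_{v\in\cC}\lambda(R(v)),\qquad\cM=\{v\in\cC:\lambda(R(v))=M\},
$$
and $\cM$ is compact. Theorem \ref{thm2} states that $M=0$. In the remainder of this section, we assume that $M>0$ and we derive a contradiction.

By scaling, $\lambda(v(I))\leq M|I|$ for all $v\in\cC$ and $|I|\leq1$. We call $I$ {\em good} for $v$ if this inequality is strict.

\begin{lemma}\label{lem6}
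Let $\psi\in\cM$. For every interval $I\subset[0,1]$, $\psi_I\in\cM$. Almost every $z\in R(\psi)$ has a unique preimage $\theta(z)$ in $[0,1]$, and for bounded Borel functions $\varphi$,
\begin{equation}\label{etile}
   \int_0^1\varphi(s,\psi(s))\,ds=\frac1M\int_{R(\psi)}\varphi(\theta(z),z)\,\lambda(dz).
\end{equation}
Further, $\epsilon(\delta):=\sup_{\psi\in\cM}\lambda(R(\psi)^\delta\setminus R(\psi))$ tends to $0$ as $\delta\downarrow0$.
\end{lemma}

\proof For any finite partition of $[0,1]$ into intervals $I$,
$$
   M=\lambda(R(\psi))\leq\sum_I\lambda(\psi(I))\leq M\sum_I|I|=M.
$$
Hence no subinterval of $[0,1]$ is good, and the images of nonoverlapping subintervals intersect in null sets. The first property gives $\psi_I\in\cM$. The second, applied to intervals with rational endpoints, gives the uniqueness of preimages. Together, they show that $\lambda\{\theta\in I\}=M|I|$ for all $I\subset[0,1]$, which implies \eqref{etile}.

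On the compact set $\cM$, the upper semicontinuous functions $\psi\mapsto\lambda(R(\psi)^\delta)-M$ decrease to $0$ as $\delta\downarrow0$. By Dini's theorem, the convergence is uniform.
\hfill$\Box$
\vskip 12pt

Divide $[0,1]$ into $n$ closed intervals of length $1/n$, which we call {\em intervals of order $n$}, and set $\rho_n=n^{-1/d}$. For all but finitely many $t\in[0,1]$, a unique interval $I_n(t)$ of order $n$ contains $t$.

\begin{lemma}\label{lem7}
There are $\psi\in\cM$, $\delta>0$ and a set $T\subset\,]0,1[$ of positive measure such that for each $t\in T$, there are infinitely many $n$ with
\begin{equation}\label{eball}
   B(\psi(t),\delta\rho_n)\subset\psi(I_n(t)).
\end{equation}
\end{lemma}

\proof Take any $\chi\in\cM$ and a density point $z$ of $R(\chi)$. The images under $\chi$ of the intervals of order $n$ have diameter at most $c_0\rho_n$ and measure $M\rho_n^d$, and they overlap in null sets. The number of those that meet $B(z,\rho_n)$ is therefore at most some integer $m$ that does not depend on $n$. After rescaling, we obtain sets $y_{n,i}+R(\chi_{n,i})$, $i=1,\dots,m$, with $\chi_{n,i}\in\cM$ and $|y_{n,i}|\leq1+c_0$, which cover $B(0,1)$ except for a set whose measure tends to $0$. Along a subsequence, $y_{n,i}\to y_i$ and $\chi_{n,i}\to\chi_i\in\cM$. Every closed neighborhood $S^\eta$, $\eta>0$, of $S=\cup_i(y_i+R(\chi_i))$ then contains almost all of $B(0,1)$. Hence $B(0,1)\subset S$. By Baire's theorem, one of the $R(\chi_i)$ has an interior point. We call this function $\psi$.

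Let $B(z_0,2\eta)\subset R(\psi)$ and $B=B(z_0,\eta)$. Choose $\delta>0$ with $\epsilon(\delta)\leq\lambda(B)/2$. Let $T_n$ be the set of $t\in[0,1]$ such that $\psi(t)\in B$, and $\psi(t)\notin\psi(I)^{\delta\rho_n}$ for every interval $I$ of order $n$ that does not contain $t$. If $\delta\rho_n<\eta$, then \eqref{eball} holds for all but finitely many $t\in T_n$, since the ball is contained in $R(\psi)$ and meets the image of no other interval. By Lemma \ref{lem6},
$$
   M\lambda(T_n)\geq\lambda(B)-\sum_I\lambda\big(\psi(I)^{\delta\rho_n}\setminus\psi(I)\big)\geq\lambda(B)-\epsilon(\delta)\geq\lambda(B)/2.
$$
We can take for $T$ the set of irrational points of $\limsup_nT_n$.
\hfill$\Box$
\vskip 12pt

Fix $\psi$, $\delta$ and $T$ as in Lemma \ref{lem7}. For $j\geq0$, let $p_j$ be given by Assumption \ref{as2}(b) for $\psi$ and $r=2^{-j}$. For $\tau=\pm p_j$, the function $D_\tau(t)=\psi(t+\tau)-\psi(t)$ is Lipschitz continuous. At almost every $t\in\,]0,1[$, all these functions are differentiable, and we set
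$$
   W(t)=\{D_\tau'(t):\ \tau=\pm p_j,\ j\geq0,\ t+\tau\in\,]0,1[\,\}\subset\IR^d.
$$
These are the linear drifts that can be added to $\psi$ near $t$ by a shift in time.

\begin{lemma}\label{lem8}
For almost every $t\in\,]0,1[$ and every unit vector $\nu$, there is $w\in W(t)$ with $\nu\cdot w>0$.
\end{lemma}

\proof Suppose not. By compactness of the unit sphere, for each $k\geq1$, there is a unit vector $\nu_k$ such that
$$
   E_k=\{t\in\,]0,1[\,:\ \nu_k\cdot w\leq|w|/k\mbox{ for all }w\in W(t)\}
$$
has positive measure. If $t$ and $t+p_j$ both belong to $E_k$, then $D_{p_j}'(t)\in W(t)$ and $-D_{p_j}'(t)\in W(t+p_j)$, so
\begin{equation}\label{eflat}
   |\nu_k\cdot D_{p_j}'(t)|\leq|D_{p_j}'(t)|/k.
\end{equation}
By the density theorem, there are $a$ and $m$, depending on $k$, such that the interval $[a,a+2^{1-m}]$ is contained in $]0,1[$, and all of it belongs to $E_k$ except for a set of measure at most $2^{-m}/k$. Let $\psi_k=\psi_{[a,a+2^{-m}]}\in\cM$, and for $i\geq0$, let $q_{k,i}=2^mp_{m+i}\in[2^{-i-1},2^{-i}]$. The function
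$$
   s\mapsto\nu_k\cdot(\psi_k(s+q_{k,i})-\psi_k(s))
$$
has Lipschitz constant at most $c_02^i$. By \eqref{eflat}, its derivative is bounded by $c_02^i/k$ on $[0,1]$, except on a set of measure at most $2/k$. Its oscillation on $[0,1]$ is therefore at most $3c_02^i/k$.

Along a subsequence, $\psi_k\to\chi\in\cM$, $\nu_k\to\nu$, and $q_{k,i}\to q_i\in[2^{-i-1},2^{-i}]$ for every $i$. The function $s\mapsto\nu\cdot(\chi(s+q_i)-\chi(s))$ is constant on $[0,1]$, so $\nu\cdot\chi$ is linear on $q_i\IZ\cap[0,1]$. Letting $i\to\infty$, we see that $\nu\cdot\chi$ is linear on $[0,1]$. The image under $\chi$ of an interval of order $n$ is then contained in a box with one side of length $O(1/n)$ and $d-1$ sides of length $2c_0\rho_n$. Hence $\lambda(R(\chi))=O(\rho_n^{d-1})$ for all $n$, which contradicts $M>0$.
\hfill$\Box$
\vskip 12pt

\noindent{\em Proof of Theorem \ref{thm2}.} Fix $t\in T$ at which the conclusion of Lemma \ref{lem8} holds. We only consider those $n$ for which \eqref{eball} holds. Write $I_n(t)=[a_n,a_n+1/n]$, and for $s\in[0,1]$, set
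$$
   \psi_n(s)=n^{1/d}(\psi(a_n+s/n)-\psi(t)),\qquad s_n=n(t-a_n).
$$
Then $\psi_n$ differs from an element of $\cM$ by a bounded constant vector, and $R(\psi_n)\supset B(0,\delta)$. Along a subsequence, $s_n\to s_*$ and $\psi_n\to\psi_*$ uniformly on $[0,1]$, where $\psi_*$ has the same two properties.

Let $w=D_\tau'(t)\in W(t)$, and set
$$
   \tilde\psi_n(s)=n^{1/d}(\psi(a_n+\tau+s/n)-\psi(t+\tau)).
$$
For large $n$, $I_n(t)+\tau\subset[0,1]$, so $\tilde\psi_n$ also differs from an element of $\cM$ by a constant vector. Since $D_\tau$ is differentiable at $t$, we have, uniformly in $s\in[0,1]$,
\begin{equation}\label{edrift}
   \tilde\psi_n(s)=\psi_n(s)+n^{1/d-1}\big((s-s_n)w+o(1)\big).
\end{equation}
Let $\varphi\geq0$ be smooth with compact support in $B(0,\delta)$. By \eqref{etile},
$$
   \int_0^1\varphi(\tilde\psi_n(s))\,ds\leq\frac1M\int\varphi\,d\lambda=\int_0^1\varphi(\psi_n(s))\,ds.
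$$
We insert \eqref{edrift}, divide by $n^{1/d-1}$, which tends to $0$ because $d\geq2$, and let $n\to\infty$. This gives
$$
   w\cdot\int_0^1(s-s_*)\nabla\varphi(\psi_*(s))\,ds\leq0\qquad\mbox{for all }w\in W(t).
$$
By Lemma \ref{lem8}, the integral is the zero vector. Let $\theta_*$ be the a.e.~defined inverse of $\psi_*$. By \eqref{etile},
$$
   \int_{B(0,\delta)}(\theta_*(z)-s_*)\nabla\varphi(z)\,\lambda(dz)=0.
$$
Every test function on $B(0,\delta)$ is a difference of two nonnegative ones, so $\theta_*$ has zero gradient in this ball in the sense of distributions. It is therefore a.e.~constant there. This is impossible, because $\psi_*(\theta_*(z))=z$. We conclude that $M=0$, and the theorem is proved.
\hfill$\Box$

\section{Ranges of series of Weierstrass type}\label{sec7}

Let $n_1<n_2<\cdots$ be positive integers such that $n_k$ divides $n_{k+1}$ for every $k$.

\begin{theorem}\label{thm3}
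Let $d\geq2$, and let $\varphi_k:\IR\to\IR^d$ be functions of period $1$ whose supremum norms and Lipschitz constants are bounded uniformly in $k$. Then the range of
$$
   v(t)=\sum_{k\geq1}n_k^{-1/d}\varphi_k(n_kt)
$$
has Lebesgue measure zero.
\end{theorem}

\proof Given $r\in\,]0,1]$, let $m$ be the first index such that $n_m\geq1/r$. Since $n_{k+1}\geq2n_k$, the sum over $k<m$ has Lipschitz constant at most $Cr^{1/d-1}$, and the sum over $k\geq m$ is bounded by $Cr^{1/d}$, where $C$ does not depend on $r$. The second sum has period $1/n_m$, so it also has period $\lfloor rn_m\rfloor/n_m\in[r/2,r]$. The conclusion follows from Remark \ref{rem1} and Theorem \ref{thm2}.
\hfill$\Box$

\begin{corollary}\label{cor2}
If $f(z)=\sum_ka_kz^{n_k}$ is H\"older continuous of order $1/2$ on $\overline\ID$, then $f(\partial\ID)$ has zero area. In particular, this is the case for the series \eqref{weier} with $\gamma=1/2$, for every integer $b\geq2$.
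\end{corollary}

\proof H\"older continuity implies that $|a_k|\leq Cn_k^{-1/2}$, and this bound clearly holds for \eqref{weier}. Apply Theorem \ref{thm3} with $d=2$ and $\varphi_k(t)=n_k^{1/2}a_ke(t)$.
\hfill$\Box$

\begin{remark}{\rm
We do not know whether Corollary \ref{cor2} remains true when divisibility is replaced by Hadamard's gap condition $n_{k+1}/n_k\geq q>1$. Theorem \ref{thm1} shows that some condition on the spectrum is necessary.
}\end{remark}

\end{document}
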